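\documentclass[a4paper,reqno]{amsart}
\usepackage[english]{babel}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsfonts,amsthm}
\usepackage{mathtools}
\usepackage{hyperref}

\newtheorem{definition}{Definition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{remark}[definition]{Remark}

\newcommand{\F}{\mathcal{F}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\intl}{\int\limits}
\newcommand{\Wedge}[1]{{\textstyle\bigwedge^{#1}}}

\title[The BV-BFV obstruction for the Palatini--Cartan--Holst action]{A short proof of the BV-BFV obstruction for the Palatini--Cartan--Holst action}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By evaluating the boundary two-form on one explicit pair of tangent vectors, we reprove the theorem of Cattaneo and Schiavina that the BV extension of Palatini--Cartan--Holst gravity induces no BFV theory on the boundary.
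\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

This note concerns the boundary behaviour of General Relativity in the Palatini--Cartan--Holst (PCH) formulation, whose fields are a tetrad $e$ and an independent Lorentz connection $\omega$.

The framework is that of Cattaneo, Mnev and Reshetikhin \cite{CMR14}. It links the Batalin--Vilkovisky (BV) description \cite{BV81} of a gauge theory on a manifold to a Batalin--Fradkin--Vilkovisky (BFV) description \cite{BV77,BF83} on the boundary, and it is the classical input for the quantisation scheme of \cite{CMR18}. Varying the BV action leaves a boundary term. The boundary fields are obtained by dividing out the kernel of the differential of this term, and for that the kernel has to be a subbundle.

The requirement is met by the Einstein--Hilbert action with spacelike or timelike boundary \cite{CS16}, and by triadic gravity in three dimensions \cite{CaSc}. Cattaneo and Schiavina discovered that it fails for PCH theory in four dimensions \cite[Theorem 28]{CS19a}. Their proof expands the whole boundary two-form, derives the coupled equations for its kernel, and analyses them using the ranks of the maps $e\wedge\cdot$ and a splitting of the connection from \cite{CS19b}.

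The later papers known to us quote this theorem and look for ways around it. Canepa, Cattaneo and Schiavina obtain a compatible theory on cylinders by constraining the connection and its antifield \cite{CCS21}. Canepa and Cattaneo recover that theory by integrating out the component of $\omega$ in the kernel of $e\wedge\cdot$, together with its conjugate \cite{CC25}. The method is extended to supergravity in \cite{CFR26}.

The proof given here needs no kernel equations, rank computations or splittings. It tests the two-form at a configuration whose only nonclassical field is a diffeomorphism ghost $\xi$ transversal to the boundary and proportional to a single odd parameter $\theta$. Two variations, one of $\omega$ and one of its antifield, are null at $\theta=0$ but pair to a nonzero multiple of $\theta$. This cannot happen if the kernel is a subbundle.

The source of the singularity is already identified in \cite{CS19a}. Among the singular equations found there is $(X_\omega)\xi^n=0$, where $\xi^n$ is the transversal ghost and the variation $X_\omega$ has a free component in the kernel of $e\wedge\cdot$. Our contribution is to turn this one feature into a complete argument that bypasses the rest of the system.

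Section \ref{Sect:formalism} fixes the terminology and states the test. Section \ref{Sect:PCH} recalls the BV action, and Section \ref{Sect:obstruction} contains the theorem and its proof.

\section{The BV-BFV formalism and regular kernels}\label{Sect:formalism}

Let $(\F,\Omega,S,Q)$ be the BV data of a local field theory on a manifold $M$ with boundary. Thus $\F$ is a graded manifold of fields, $\Omega$ is a symplectic form of degree $-1$, and $S$ is the action. The vector field $Q$ is determined by requiring $\iota_Q\Omega$ to be the bulk part of $\delta S$, that is, what remains when all derivatives are integrated by parts off the variations and the boundary terms are dropped. Set
\begin{equation}
\alpha\coloneqq\iota_Q\Omega-\delta S,\qquad \varpi\coloneqq\delta\alpha .
\end{equation}
These forms depend only on the jets of the fields along $\partial M$. They are therefore pulled back from forms $\widetilde\alpha$ and $\widetilde\varpi$ on the space of such jets, called the space of \emph{pre-boundary fields}.

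\begin{definition}[\cite{CMR14,CS19a}]\label{Def:BVBFV}
The data $(\F,\Omega,S,Q)$ \emph{yields a BV-BFV theory} if $\alpha=\pi^*\alpha^\partial$ for some surjective submersion $\pi\colon\F\to\F^\partial$ onto an exact BFV manifold. The latter is a graded manifold with a degree-$0$ symplectic form $\delta\alpha^\partial$ and a Hamiltonian cohomological vector field.
\end{definition}

By $\ker\varpi$ we mean the sheaf of vector fields $X$, of any degree, with $\iota_X\varpi=0$. We say that it \emph{is a subbundle} if it is the sheaf of sections of a subbundle $K\subset T\F$, i.e.\ of a vector bundle that is locally a direct summand of $T\F$. This is necessary for Definition \ref{Def:BVBFV}. Indeed, if $\varpi=\pi^*\delta\alpha^\partial$ with $T\pi$ onto and $\delta\alpha^\partial$ nondegenerate, then $\ker\varpi$ is the vertical bundle of $\pi$.

Let $\theta$ be a variable of degree $1$, so that $\theta^2=0$. A \emph{$\theta$-point} of $\F$ is a map $p\colon\mathbb{R}[1]\to\F$, in other words a field configuration with coefficients in $\mathbb{R}\oplus\theta\,\mathbb{R}$. For a vector bundle $E$ over $\F$, write $E_p$ for the module of sections of $p^*E$. A local trivialisation gives $E_p\simeq E_0\oplus\theta E_0$, where $E_0$ is the typical fibre, of finite or infinite dimension. Hence
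\begin{equation}\label{free}
X\in E_p\ \text{ and }\ \theta X=0\quad\Longrightarrow\quad X\in\theta E_p .
\end{equation}

The following test is an odd version of the familiar fact that the derivative of a constant-rank family of bilinear forms vanishes on pairs of null vectors.

\begin{lemma}\label{Lem:test}
Let $\varpi$ be a two-form whose kernel is a subbundle near a $\theta$-point $p$, and let $V,W\in T_p\F$. Suppose that
\begin{enumerate}
\item $\theta W$ is the value at $p$ of a vector field in $\ker\varpi$;
\item $\iota_V\varpi_p$ is a multiple of $\theta$.
\end{enumerate}
Then $\varpi_p(W,V)=0$.
\end{lemma}

\begin{proof}
Let $K$ be the subbundle. By (1) we have $\theta W\in K_p$, so \eqref{free} for $K$ gives $\theta W=\theta W'$ with $W'\in K_p$. Then \eqref{free} for $T\F$ gives $W=W'+\theta Z$ with $Z\in T_p\F$. Now $\varpi_p(W',V)=0$ because $W'\in K_p$, and $\varpi_p(\theta Z,V)=0$ by (2) and $\theta^2=0$.
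\end{proof}

\begin{remark}
One might instead define regularity pointwise, by asking for a subbundle $K$ with $K_p=\ker\varpi_p$ at all points $p$ with graded coefficients. The proof of the lemma applies unchanged, so what follows holds for either definition.
\end{remark}

\section{Palatini--Cartan--Holst theory in the BV formalism}\label{Sect:PCH}

Let $M$ be an oriented four-manifold and $\V\simeq TM$ a vector bundle with a Lorentzian fibre metric and an orientation $\Tr\colon\Wedge{4}\V\to\mathbb{R}$. We identify $\mathfrak{so}(\V)$ with $\Wedge{2}\V$ and omit most wedge signs. The Barbero--Immirzi parameter $\gamma$ enters through the symmetric pairing
\begin{equation}
\langle a,b\rangle\coloneqq\Tr[a\wedge T_\gamma b],\qquad T_\gamma\coloneqq1+\gamma^{-1}\star,\qquad a,b\in\Wedge{2}\V,
\end{equation}
where $\star$ is the Hodge operator of $\V$. The Palatini--Cartan case is $T_\infty=1$, and for $\gamma=0$ we rescale and put $T_0=\star$. Since $\star^2=-1$ on $\Wedge{2}\V$, the map $T_\gamma$ is invertible for every $\gamma\in\mathbb{R}\cup\{\infty\}$.

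\begin{definition}[{\cite[Section 3]{CS19a}}]\label{Def:PCH}
The space $\F$ of BV fields of PCH theory consists of
\begin{itemize}
\item a tetrad, i.e.\ an isomorphism $e\colon TM\to\V$, and a metric connection $\omega$ on $\V$ with curvature $F_\omega$, both of ghost number $0$;
\item ghosts $\xi\in\mathfrak{X}(M)$ and $c\in\Omega^0(M,\Wedge{2}\V)$, of ghost number $1$;
\item antifields $e^\dag\in\Omega^3(M,\Wedge{3}\V)$ and $\omega^\dag\in\Omega^3(M,\Wedge{2}\V)$, of ghost number $-1$;
\item antifields $c^\dag\in\Omega^4(M,\Wedge{2}\V)$ and $\xi^\dag\in\Omega^1(M)\otimes\Omega^4(M)$, of ghost number $-2$.
\end{itemize}
With $L_\xi^\omega=\iota_\xi d_\omega-d_\omega\iota_\xi$ and cosmological constant $\Lambda$, the BV form and action are
\begin{align}
\Omega&=\intl_M\langle\delta\omega^\dag,\delta\omega\rangle+\langle\delta c^\dag,\delta c\rangle+\Tr[\delta e^\dag\delta e]+\iota_{\delta\xi}\delta\xi^\dag,\\
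\label{action}
S&=\intl_M\tfrac12\langle ee,F_\omega\rangle+\langle\iota_\xi F_\omega-d_\omega c,\omega^\dag\rangle+\tfrac12\langle\iota_\xi\iota_\xi F_\omega,c^\dag\rangle\ +\ S',\\
S'&=\intl_M\Tr\Big[\tfrac{\Lambda}{4}e^4-\big(L_\xi^\omega e-[c,e]\big)e^\dag\Big]-\tfrac12\langle[c,c],c^\dag\rangle+\tfrac12\iota_{[\xi,\xi]}\xi^\dag .
\end{align}
\end{definition}

Parity is the sum of form degree, degree in $\Wedge{\bullet}\V$ and ghost number. In particular $e$, $F_\omega$, $\omega^\dag$ and $c^\dag$ are even, and $\iota_\xi$ is an even derivation. Below, each $\pm$ is a fixed sign that depends on conventions. No two terms are ever cancelled against each other, so these signs need not be determined.

\section{The BV-BFV obstruction for Palatini--Cartan--Holst theory}\label{Sect:obstruction}

\begin{theorem}[{cf.\ \cite[Theorem 28]{CS19a}}]\label{Theo:main}
Assume $\partial M\neq\emptyset$, and let $\gamma\in\mathbb{R}\cup\{\infty\}$ and $\Lambda\in\mathbb{R}$ be arbitrary. Then neither $\ker\varpi$ nor $\ker\widetilde\varpi$ is a subbundle, in any neighbourhood of any classical configuration $(\bar e,\bar\omega)$. In particular, the BV data of Definition \ref{Def:PCH} does not yield a BV-BFV theory.
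\end{theorem}

\begin{proof}
\emph{The two-form.} The expressions $\langle F_\omega,\omega^\dag\rangle$, $\langle\iota_\xi F_\omega,c^\dag\rangle$ and $\langle F_\omega,\iota_\xi c^\dag\rangle$ are five-forms, hence zero. Applying $\iota_\xi$ to them lets us rewrite \eqref{action} as
\[
S=\intl_M\langle B,F_\omega\rangle-\langle d_\omega c,\omega^\dag\rangle\ +\ S',\qquad B\coloneqq\tfrac12ee-\iota_\xi\omega^\dag+\tfrac12\iota_\xi\iota_\xi c^\dag .
\]
The terms of $S'$ that carry a derivative contain only $e,\xi,e^\dag,\xi^\dag$, so the same is true of their contribution $\beta$ to $\alpha$. The other two terms of $S$ contribute $\pm\langle B,\delta\omega\rangle$ and $\pm\langle\delta c,\omega^\dag\rangle$, by Stokes' theorem. Therefore
\begin{equation}\label{twoform}
\varpi=\intl_{\partial M}\Big(\pm\langle\delta B,\delta\omega\rangle\pm\langle\delta c,\delta\omega^\dag\rangle\Big)+\delta\beta .
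\end{equation}
We will only vary $\omega$ and $\omega^\dag$, so $\delta\beta$ plays no role.

\smallskip
\emph{The point and the two vectors.} Take a chart $(x^1,x^2,x^3,x^n)$ in which $\partial M$ is given by $x^n=0$ and is connected. Write $\bar e=\sum_{a=1}^3dx^ae_a+dx^ne_n$, so that $e_1,e_2,e_3,e_n$ is a local frame of $\V$. Choose a function $f$, compactly supported in the chart and not identically zero on $\partial M$, and a vector field $\zeta$ on $M$ equal to $\partial_n$ on the support of $f$. Put
\[
v\coloneqq f\,dx^1\,T_\gamma^{-1}(e_2e_3),\qquad u\coloneqq f\,dx^2dx^3\,e_1e_n,\qquad w\coloneqq dx^n\,u .
\]
After pullback to $\partial M$ we have
\begin{equation}\label{facts}
\bar e\wedge T_\gamma v=0,\qquad \intl_{\partial M}\langle u,v\rangle=\pm\intl_{\partial M}f^2\,\Tr[e_1e_2e_3e_n]\,d^3x\neq0 .
\end{equation}
The first identity holds because each term repeats one of $dx^1$, $e_2$, $e_3$. The integral is nonzero because $\Tr[e_1e_2e_3e_n]$ vanishes nowhere.

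Let $p$ be the $\theta$-point with $e=\bar e$, $\omega=\bar\omega$, $\xi=\theta\zeta$ and all other fields zero. Let $V\in T_p\F$ be the variation of $\omega$ alone by $v$, and $W\in T_p\F$ the variation of $\omega^\dag$ alone by $w$.

\smallskip
\emph{The test.} Let $Y$ be the vector field on $\F$ that varies $\omega^\dag$ alone by $\xi^nw$. Its value at $p$ is $\theta W$. On $\partial M$ the form $w$ pulls back to zero and $\iota_\xi w$ pulls back to $\xi^nu$. Since $\xi^n$ is odd, \eqref{twoform} gives
\[
\iota_Y\varpi=\pm\intl_{\partial M}\langle\xi^n\xi^nu,\delta\omega\rangle=0 .
\]
This is hypothesis (1) of Lemma \ref{Lem:test}.

At $p$ the antifields vanish and $\iota_\xi\iota_\xi=0$, so $\delta B=\bar e\,\delta e\pm\theta\,\iota_\zeta\delta\omega^\dag$. By the first identity in \eqref{facts}, $\langle\bar e\,\delta e,v\rangle=\pm\Tr[\delta e\,\bar e\,T_\gamma v]$ vanishes on $\partial M$. Hence
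\[
\iota_V\varpi_p=\pm\intl_{\partial M}\langle\delta B,v\rangle=\pm\,\theta\intl_{\partial M}\langle\iota_\zeta\delta\omega^\dag,v\rangle ,
\]
which is hypothesis (2). Evaluating this one-form on $W$ and using $\iota_\zeta w=u$, we find
\[
\varpi_p(W,V)=\pm\,\theta\intl_{\partial M}\langle u,v\rangle\neq0 .
\]
By Lemma \ref{Lem:test}, $\ker\varpi$ is not a subbundle near $p$, and $p$ lies in every neighbourhood of $(\bar e,\bar\omega)$. Only the values of the fields and of $v,w,\zeta$ at points of $\partial M$ were used, so the same argument applies to $\widetilde\varpi$. The last assertion follows because Definition \ref{Def:BVBFV} forces $\ker\varpi$ to be a subbundle.
\end{proof}

\begin{remark}
Since $(\bar e,\bar\omega)$ is arbitrary, no open condition on the classical fields, such as a spacelike boundary, removes the obstruction. Neither does a boundary term added to $S$, which changes $\alpha$ by an exact form. The known remedies act on the ingredients of the proof. The condition $\xi^n|_{\partial M}=0$ of \cite[Section 5]{CS19a} excludes the point $p$, and the constraints of \cite{CCS21} restrict the fields along which $V$ and $W$ point.
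\end{remark}

\begin{remark}
The combination $B$ is the analogue of the one used to identify three-dimensional gravity with $BF$ theory \cite{CSS}, and its first two terms appear in \cite[Section 5]{CS19a}. The dimension matters in the choice of $v$, which needs three tangential directions.

The proof also covers Palatini--Cartan theory in any dimension $N\geq4$, with the BV action recalled in \cite{CC25}, where the failure in this range is stated. Replace $\frac12ee$ by $e^{N-2}/(N-2)!$, use $\Tr$ as the pairing, and take
\[
v=f\,dx^1\,e_2e_3,\qquad u=f\,dx^2\cdots dx^{N-1}\,e_1e_4\cdots e_{N-1}e_n .
\]
Then $\bar e^{\,N-3}v=0$ on $\partial M$, because a nonzero term would need $N-3$ distinct indices among $4,\dots,N-1$. This replaces the first identity in \eqref{facts}, and the other steps are the same.
\end{remark}

\begin{thebibliography}{CMR18}

\bibitem[BF83]{BF83} I. A. Batalin and E. S. Fradkin, \emph{A generalized canonical formalism and quantization of reducible gauge theories}, Phys. Lett. B \textbf{122}(2), 157--164 (1983).

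\bibitem[BV77]{BV77} I. A. Batalin and G. A. Vilkovisky, \emph{Relativistic S-matrix of dynamical systems with boson and fermion constraints}, Phys. Lett. B \textbf{69}(3), 309--312 (1977).

\bibitem[BV81]{BV81} I. A. Batalin and G. A. Vilkovisky, \emph{Gauge algebra and quantization}, Phys. Lett. B \textbf{102}(1), 27--31 (1981).

\bibitem[CC25]{CC25} G. Canepa and A. S. Cattaneo, \emph{BV pushforward of Palatini--Cartan gravity}, arXiv:2507.06279.

\bibitem[CCS21]{CCS21} G. Canepa, A. S. Cattaneo and M. Schiavina, \emph{General Relativity and the AKSZ construction}, Commun. Math. Phys. \textbf{385} (2021), arXiv:2006.13078.

\bibitem[CaSc]{CaSc} G. Canepa and M. Schiavina, \emph{Fully extended BV-BFV description of General Relativity in three dimensions}, arXiv:1905.09333.

\bibitem[CFR26]{CFR26} A. S. Cattaneo and F. Fila-Robattino, \emph{The reduced phase space of $N=1$, $D=4$ supergravity in the BV-BFV formalism}, arXiv:2601.13025.

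\bibitem[CMR14]{CMR14} A. S. Cattaneo, P. Mnev and N. Reshetikhin, \emph{Classical BV theories on manifolds with boundary}, Commun. Math. Phys. \textbf{332}(2), 535--603 (2014).

\bibitem[CMR18]{CMR18} A. S. Cattaneo, P. Mnev and N. Reshetikhin, \emph{Perturbative quantum gauge theories on manifolds with boundary}, Commun. Math. Phys. \textbf{357}, 631--730 (2018).

\bibitem[CS16]{CS16} A. S. Cattaneo and M. Schiavina, \emph{BV-BFV approach to General Relativity: Einstein--Hilbert action}, J. Math. Phys. \textbf{57}(2) (2016), arXiv:1509.05762.

\bibitem[CS19a]{CS19a} A. S. Cattaneo and M. Schiavina, \emph{BV-BFV approach to General Relativity: Palatini--Cartan--Holst action}, Adv. Theor. Math. Phys. \textbf{23}(8), 2025--2059 (2019), arXiv:1707.06328.

\bibitem[CS19b]{CS19b} A. S. Cattaneo and M. Schiavina, \emph{The reduced phase space of Palatini--Cartan--Holst theory}, Ann. Henri Poincar\'e \textbf{20}(2), 445--480 (2019).

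\bibitem[CSS]{CSS} A. S. Cattaneo, M. Schiavina and I. Selliah, \emph{BV-equivalence between triadic gravity and BF theory in three dimensions}, Lett. Math. Phys. \textbf{108}(8), 1873--1884 (2018).

\end{thebibliography}

\end{document}
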